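\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}
\newcommand{\nn}{\nonumber}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact propagators and wave equation for non-extensive statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Quantropy propagators $K_\pm$ of the parameter-free entropies $S_\pm$ were introduced in \cite{CDOS} through the first terms of a series. We solve this construction to all orders. We give every coefficient of the series, prove that it converges for every positive energy, and express its sum as an integral of elementary functions. After continuation to quantum mechanics the same series diverges for every nonzero real action. We prove that for quadratic actions it nevertheless converges in momentum space, and we compute the sum. This gives the exact propagators and normalizations of the free particle and the harmonic oscillator. For a general potential we then take the real-time limit of many short steps, with an energy cutoff that is removed in the limit. The result is a linear and unitary Schr\"odinger evolution, in which the statistics rescales the kinetic and potential energies by two explicit constants. The same holds for the Tsallis propagator with $1<q<1+2/(d+2)$ in $d$ dimensions, with no cutoff.

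\begin{description}
\item[PACS numbers] 03.65.-w; 03.65.Db; 05.90.+m.
\item[keywords] quantropy, non-extensive entropies, propagator, path integral.
\end{description}
\end{abstract}

\maketitle

\section{Introduction}

Superstatistics \cite{BC} generates many deformations of the Boltzmann-Gibbs (BG) entropy, among them the Tsallis entropy $S_q$ \cite{Tsallis}. Two of them contain no parameter \cite{Obregon,OG}:
\begin{equation}
S_+=\sum_l\left(1-p_l^{p_l}\right),\qquad S_-=\sum_l\left(p_l^{-p_l}-1\right).\nn
\end{equation}
Their equilibrium distributions $p_\pm(x)$, with $x=\beta E$, are defined by transcendental equations.

Baez and Pollard \cite{BP} showed that Feynman's amplitudes are stationary points of Quantropy, a complex analogue of the entropy in which the inverse temperature becomes $\lambda=1/i\hbar$. Cabo Bizet, Dami\'an Ascencio, Obreg\'on and Santos-Silva \cite{CDOS} applied this idea to the propagator, with the classical action $S_{cl}$ in the place of the energy. For Tsallis statistics they found $K_q\propto\exp_q(-\lambda S_{cl})$. For $S_\pm$ they proposed
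\begin{equation}
K_\pm=N_\pm\sum_{n\ge0}(\pm1)^n c_n(x)\,e^{-(n+1)x},\qquad x=\lambda S_{cl},\label{series}
\end{equation}
and computed the polynomials $c_n$ up to $n=4$ and the first corrections to $N_\pm$. They did not establish convergence. They also observed that these kernels violate the composition law, and left open which quantum evolution they describe.

Later work on $S_\pm$ uses numerical representations of the generalized exponentials \cite{FO,COY}, and effective Hamiltonians built from their first coefficients \cite{COY,GOR}. For Tsallis statistics, a nonlinear Schr\"odinger equation was postulated in \cite{NRT}, and a deformed dynamics was obtained in \cite{CJNH} by a Wick rotation of the Boltzmann factor. Jizba and Kleinert \cite{JK} characterized the superpositions of path integrals that obey the composition law exactly. We know of no earlier work that sums (\ref{series}) or finds the continuum limit of its iterates. We do both here.

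The plan is the following. Section \ref{prob} gives all the $c_n$, the convergence for $x>0$ and a closed form for $p_\pm$. Section \ref{div} shows that (\ref{series}) diverges pointwise whenever $S_{cl}$ is real and nonzero. Section \ref{sum} sums it in momentum space, and Sections \ref{free} and \ref{osc} apply the result to the free particle and the harmonic oscillator. Section \ref{wave} derives the wave equation for a general potential, and Section \ref{final} collects the conclusions and their limits. Appendix \ref{app} determines the pointwise solution of the $S_+$ extremum equation for every real action.

\section{Exact probability distributions for $S_+$ and $S_-$}
\label{prob}

In this section we solve the extremum equations for positive energy. As in \cite{CDOS}, the functionals are
\begin{equation}
\Phi_\pm=S_\pm-\gamma\sum_lp_l-\beta\sum_lE_l\,p_l^{1\pm p_l},\qquad\gamma=-1.
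\end{equation}
We treat both at once by introducing a complex parameter $\epsilon$. Put $p=e^{-u}$ and
\begin{equation}
v=\epsilon e^{-u},\qquad z=uv,\qquad D=1+(1-u)v,\qquad f(u,\epsilon)=u-1+e^z-xD.\label{f}
\end{equation}
Direct differentiation gives $\partial\Phi_\pm/\partial p=p^{\pm p}f(u,\pm1)$. The extremum equation $f=0$ therefore reads $x=F_\epsilon(u)$, where
\begin{equation}
F_\epsilon(u)=\frac{u-1+e^z}{D}=u+\frac{u^2v(1+vh)}{D},\qquad h=\frac{e^z-1-z}{z^2}.\label{F}
\end{equation}
We write $F_\pm$ for $\epsilon=\pm1$. These two functions are analytic at $u=0$, with
\begin{equation}
F_+=u+\tfrac34u^2+\dots,\qquad F_-=\tfrac34u-\tfrac{13}{48}u^2+\dots\,.\label{F0}
\end{equation}

\subsection{Coefficients at every order}

For $\epsilon=0$ the equation has the simple root $u=x$. For any complex $x$ and small $\epsilon$ this root gives a convergent expansion
\begin{equation}
p=\sum_{n\ge0}\epsilon^nA_n(x),\qquad A_n(x)=c_n(x)\,e^{-(n+1)x},\qquad c_0=1.\label{eps}
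\end{equation}
At $\epsilon=\pm1$ this is the Ansatz of \cite{CDOS}. (Our signs follow the expansions of $p_\pm$ in Section II of that work. Some of its later formulas for $K_\pm$ differ from them.)

Write $f=0$ as $u=x+\chi(u)$, with $\chi=1-e^{uv}+x(1-u)v$. Lagrange's theorem \cite{WW} gives
\begin{equation}
e^{-u}=e^{-x}-\sum_{k\ge1}\frac1{k!}\,\partial_u^{k-1}\!\left[e^{-u}\chi^k\right]_{u=x}.\nn
\end{equation}
We expand $\chi^k$ with the binomial formula and use $(e^z-1)^j=j!\sum_m\left\{{m\atop j}\right\}z^m/m!$, where the braces are Stirling numbers of the second kind. The coefficient of $\epsilon^n$ yields, with $m=n-k+j$,
\begin{equation}
c_n(x)=\sum_{k=1}^n\sum_{j=0}^k\frac{(-1)^{j+1}x^{k-j}}{(k-j)!\,m!}\left\{{m\atop j}\right\}\left[(\partial_u-n-1)^{k-1}u^m(1-u)^{k-j}\right]_{u=x}.\label{cn}
\end{equation}
The first cases are $c_1=x^2$ and $c_2=\frac12x^2(3x^2-2x-1)$, as in \cite{CDOS}.

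\subsection{An inequality on a sector}

Let $\Sigma$ be the open sector $|\arg u|<\pi/4$. Take $|\epsilon|\le1$ and $u\ne0$ in the closure of $\Sigma$, and put $t=\re u$. Then $|1-u|^2\le1-2t+2t^2<e^{2t}$, so $D\neq0$ and $|D|<2$. Moreover
\begin{equation}
|z|\le\sqrt2\,te^{-t}<0.521,\qquad\left|h-\tfrac12\right|\le\frac{|z|/6}{1-|z|/4}<\frac1{10}.\label{h}
\end{equation}
The convergence proof rests on the inequality
\begin{equation}
\im F_\epsilon\big(t(1+i)\big)>0\qquad\text{for all }t>0,\ |\epsilon|\le1.\label{edge}
\end{equation}
By complex conjugation it implies the opposite sign on the lower edge of $\Sigma$.

To prove (\ref{edge}) we may assume $\epsilon\ne0$. Put $W=-1/v$, so that $|W|\ge e^t$, and $Y=W(W-1+u)/(W-h)$. Then (\ref{F}) becomes $F_\epsilon=u-u^2/Y$. On the upper edge $u^2=2it^2$, so $\im F_\epsilon=t-2t^2\re(1/Y)$. This is positive exactly when $|Y-t|>t$, that is, when
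\begin{equation}
\left|W^2-(1-it)W+th\right|>t\,|W-h|.\label{need}
\end{equation}
By (\ref{h}), replacing $h$ by $\frac12$ changes each side by less than $t/10$. We also have
\begin{equation}
W^2-(1-it)W+\tfrac t2=\left(W-\tfrac12\right)\left(W-\tfrac12+it\right)+\tfrac12\left(t-\tfrac12+it\right).\nn
\end{equation}
Let $\alpha_1=(\frac14+t^2)^{1/2}$ and $\alpha_2=(\frac14-t+2t^2)^{1/2}$. Then (\ref{need}) follows if $e^t-t-\alpha_1>0$ and
\begin{equation}
\Delta:=\left(e^t-\tfrac12\right)\left(e^t-t-\alpha_1\right)-\tfrac12\alpha_2>\tfrac t5.\nn
\end{equation}

For $t\le\frac12$ we use $\alpha_j\le\alpha_j^2+\frac14$. This gives $e^t-t-\alpha_1\ge\frac12(1-t^2)$ and
\begin{equation}
\Delta\ge\tfrac12\left(\tfrac12+t\right)(1-t^2)-\tfrac12\left(\tfrac12-t+2t^2\right)=t-\tfrac54t^2-\tfrac12t^3\ge\tfrac t4.\nn
\end{equation}
For $t\ge\frac12$ we have $e^t-t-\alpha_1\ge1+\frac{t^2}2+\frac1{48}-\alpha_1=\frac{19}{48}+\frac12(\alpha_1-1)^2$. Squaring shows that $\alpha_2\le\frac32t-\frac14$, and the tangent at $t=0.9$ gives $e^t\ge2.45(t+0.1)$. Hence
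\begin{equation}
\Delta\ge\tfrac{19}{48}(2.45\,t-0.255)-\tfrac34t+\tfrac18>0.21\,t,\nn
\end{equation}
and (\ref{edge}) is proved.

\subsection{Convergence and closed form}

Fix $x>0$ and let $|\epsilon|\le1$. By (\ref{edge}), $f$ has no zero on the edges of $\Sigma$. Since $f-u$ is bounded in $\Sigma$, it has none at large $|u|$. At the vertex $f(0,\epsilon)=-x(1+\epsilon)$, which vanishes only for $\epsilon=-1$. At that point $\partial_uf=-2x$ and $\partial_\epsilon f=-x$, so the only nearby zero is $u=-\frac12(1+\epsilon)(1+o(1))$. It lies outside $\Sigma$, because $\re(1+\epsilon)\ge0$.

The zeros in $\Sigma$ thus stay in a compact subset of $\Sigma$. By the argument principle their number is the same as for $\epsilon=0$. So there is exactly one zero, it is simple, and it is analytic in $(x,\epsilon)$ near the closed unit $\epsilon$ disc. For $\epsilon=\pm1$ it is real by symmetry, and $f$ passes there from negative to positive values. We conclude:

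\emph{For every $x>0$ the extremum equation has a unique solution $p_\pm(x)$ in $(0,1)$. It maximizes the corresponding term of $\Phi_\pm$, and the series (\ref{eps}) converges absolutely to it at $\epsilon=\pm1$.}

We shall need the uniform bound
\begin{equation}
\sum_{n>L}|A_n(x)|\le C\,e^{-x}\,e^{-cL\min(x,1)},\qquad x>0,\ L\ge0,\label{tail}
\end{equation}
with positive constants $C$ and $c$. We prove it in three ranges of $x$.

For small $x$, suppose that $f$ vanishes at $u=x(1+\xi)$ with $|\xi|=1/\sqrt3$ and $|\epsilon|\le2$. The identity $f=(u-x)(1+v)+u^2v^2h+xuv$ gives first $1+v=O(x)$ and then $1+v=x(1-\xi^2)/(2\xi)+O(x^2)$. Therefore
\begin{equation}
\epsilon=ve^u=-1-x+\tfrac x2\left(\xi^{-1}-3\xi\right)+O(x^2).\nn
\end{equation}
Since $\xi^{-1}-3\xi$ is imaginary, $|\epsilon|=1+x+O(x^2)$. So for $|\epsilon|\le1+x/2$ no zero crosses the circle, and there is exactly one inside it. It obeys $|e^{-u}-e^{-x}|\le x$, and Cauchy's estimate gives $|A_n|\le x(1+x/2)^{-n}$ for $n\ge1$.

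For large $x$, on $|u-x|=1$ and for $|\epsilon|\le2$, we have $f=u-x+O(x^2e^{-x})$. Rouch\'e's theorem and Cauchy's estimate give $|A_n|\le e^{1-x}2^{-n}$. On the remaining compact interval of $x$, the zero is analytic and bounded in a common disc of radius larger than one. Summing over $n>L$ proves (\ref{tail}).

It follows from the above and (\ref{F0}) that $F_\pm$ maps $[0,\infty)$ onto itself with $F_\pm'>0$. The large-$x$ argument also applies when $|\im x|\le1$. Hence there is a $w_0>0$ such that
\begin{equation}
p_\pm(x)\ \text{is analytic and}\ O(e^{-\re x})\ \text{for}\ \operatorname{dist}\big(x,[0,\infty)\big)<w_0.\label{strip}
\end{equation}

An isolated zero can be extracted by a contour integral, a classical device \cite{DL}. Here $2\pi i\,p_\pm=\oint_{\partial\Sigma}e^{-u}F_\pm'\,du/(F_\pm-x)$. The two edges are complex conjugate, and an integration by parts gives the closed form
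\begin{equation}
p_\pm(x)=-\frac1\pi\,\im\int_0^{\infty e^{i\pi/4}}e^{-u}\ln\left(1-\frac{F_\pm(u)}{x}\right)du,\qquad x>0.\label{closed}
\end{equation}
By (\ref{edge}) the logarithm is the principal one along the whole ray.

As a check, inverting (\ref{F0}) gives $e^xp_+=1+\frac34x^2+\dots$ and $e^xp_-=1-\frac13x-\frac{95}{162}x^2+\dots$. The values fitted in \cite{COY} for the coefficients of $x$ and $x^2$ are $0.000029$ and $0.747398$ for $S_+$, and $-0.333335$ and $-0.586262$ for $S_-$.

\section{Amplitude expansions at real action}
\label{div}

We now set $x=\lambda S_{cl}=-is$, with $s=S_{cl}/\hbar$ real, and show that
\begin{equation}
\limsup_{n\to\infty}|A_n(-is)|^{1/n}>1\qquad\text{for every real }s\ne0.\label{diverge}
\end{equation}
Thus (\ref{series}) diverges for both signs, even in the quantum regime $|S_{cl}|\lesssim\hbar$. By conjugation it suffices to take $s>0$.

We use $z$ as the independent variable. With $\ell=-u$ and $\tau=z/\ell$, the equation $f=0$ becomes
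\begin{equation}
\ell+\frac{isz}{\ell}=B(z):=e^z-1+is(1-z),\qquad\epsilon=-\tau e^{-\ell}.\label{quad}
\end{equation}
This is a quadratic equation for $\ell$, whose second root is $is\tau$. The expansion (\ref{eps}) describes the root with $\ell=is$ at $z=0$. We construct a path from $z=0$ to infinity on which this root stays simple, $|\epsilon|<1$, and finally $\epsilon\to0$ and $\re\ell\to+\infty$.

Start along $z=iy$, $y>0$. The real part of (\ref{quad}) is
\begin{equation}
\left(1-\frac{sy}{|\ell|^2}\right)\re\ell=g(y):=sy-1+\cos y.\nn
\end{equation}
While $g>0$ the bracket cannot vanish, so it stays positive. The product of the roots has modulus $sy$, so $\ell$ is simple. Furthermore
\begin{equation}
|\ell|^2>sy,\qquad\re\ell>g(y),\qquad|\epsilon|<\sqrt{y/s}\;e^{-g(y)}.\label{leg}
\end{equation}
If $s\ge1$, the elementary inequality $1-\cos y\le\frac34y$ gives $g\ge y/4$. Then $|\epsilon|<\sqrt y\,e^{-y/4}\le\sqrt{2/e}$, and the whole imaginary half-axis is the required path.

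If $s<1$, we have $g\ge sy-y^2/2>0$ for $0<y\le s$. By (\ref{leg}) we reach $z=is$ with $|\epsilon|<1$ all the way, and there $|\tau|<1$ and $\re\ell>0$. We continue along $z=a+is$, $a\ge0$. Write $B=z+is+R$. Then
\begin{equation}
\re R=e^a\cos s-1-a+s^2\ge\ln\cos s+s^2>0,\nn
\end{equation}
and (\ref{quad}) takes the form $R=(\tau^{-1}-1)(z-is\tau)$.

If $\tau=e^{i\phi}$, this form would give $\re R=a(\cos\phi-1)\le0$. Hence $|\tau|<1$ persists. Consequently $|\ell|>|z|\ge s>|is\tau|$, and the root is simple. If $\ell$ were imaginary, the real part of (\ref{quad}) would give $sa/\im\ell=\re B>a$, which contradicts $|\ell|>s$. Hence $\re\ell>0$ persists, and so does $|\epsilon|<1$. Finally $\re\ell\ge\re B-s\to\infty$, so $\epsilon\to0$.

In both cases the supremum $\rho$ of $|\epsilon|$ on the path is smaller than one. Suppose that (\ref{eps}) had radius of convergence larger than $\rho$. Its sum, evaluated at $\epsilon(z)$, equals $e^{\ell(z)}$ near $z=0$, and then along the whole path by analytic continuation. At the end of the path the sum tends to $A_0$, while $e^\ell$ is unbounded. This contradiction proves (\ref{diverge}).

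\section{Summation of the propagators}
\label{sum}

A propagator is used inside integrals, and in this section we show that the integrated series converges. Let $S_{cl}$ be a nondegenerate real quadratic form in $\nu$ variables. In suitable linear coordinates $S_{cl}/\hbar=Q(y)=\sum_{j=1}^\nu\sigma_jy_j^2$, with $\sigma_j=\pm1$. The partial sums
\begin{equation}
K^{(L)}_\pm(y)=\sum_{n=0}^L(\pm1)^nA_n\big(-iQ(y)\big)\nn
\end{equation}
are tempered distributions. For $b>0$ the Fresnel integral is
\begin{equation}
\int e^{ibQ(y)-ik\cdot y}\,d^\nu y=C_\sigma\,b^{-\nu/2}e^{-\zeta/b},\qquad\zeta=\tfrac i4Q(k),\qquad C_\sigma=\pi^{\nu/2}e^{i\pi\sum_j\sigma_j/4}.\label{fresnel}
\end{equation}
Its right side is a Laplace transform over positive energies:
\begin{equation}
b^{-\nu/2}e^{-\zeta/b}=\int_0^\infty e^{-bx}\mathcal J_\nu(x,\zeta)\,dx,\qquad\mathcal J_\nu(x,\zeta)=\sum_{j\ge0}\frac{(-\zeta)^jx^{j+\nu/2-1}}{j!\,\Gamma(j+\nu/2)}.\label{laplace}
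\end{equation}
As in \cite{CDOS}, we produce the polynomial factors by differentiating with respect to a parameter. Applying $c_n(-\partial_b)$ at $b=n+1$ to (\ref{fresnel}) and (\ref{laplace}), we obtain
\begin{equation}
\int A_n\big(-iQ(y)\big)e^{-ik\cdot y}\,d^\nu y=C_\sigma\int_0^\infty A_n(x)\,\mathcal J_\nu(x,\zeta)\,dx.\label{term}
\end{equation}
The right side involves $A_n$ only on the positive axis, where (\ref{tail}) holds.

Since $\Gamma(j+\frac\nu2)/\Gamma(\frac\nu2)\ge\Gamma(j+\frac12)/\Gamma(\frac12)$, we have
\begin{equation}
|\mathcal J_\nu(x,\zeta)|\le\frac{x^{\nu/2-1}}{\Gamma(\nu/2)}\cosh\left(2\sqrt{|\zeta|x}\right).\label{Jbound}
\end{equation}
The integral of (\ref{tail}) against (\ref{Jbound}) is $O(L^{-\nu/2})$. Therefore, \emph{uniformly on bounded sets of momenta},
\begin{equation}
\int K_\pm^{(L)}(y)\,e^{-ik\cdot y}\,d^\nu y=C_\sigma\,G^\pm_\nu(\zeta)+O(L^{-\nu/2}),\qquad G_\nu^\pm(\zeta)=\int_0^\infty p_\pm(x)\,\mathcal J_\nu(x,\zeta)\,dx.\label{main}
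\end{equation}

The implicit function $p_\pm$ can be eliminated. We integrate by parts and substitute $x=F_\pm(u)$, which gives
\begin{align}
G_\nu^\pm(\zeta)&=\int_0^\infty e^{-u}\left(\frac{F_\pm(u)}{\zeta}\right)^{\nu/4}J_{\nu/2}\left(2\sqrt{\zeta F_\pm(u)}\right)du=\sum_{j\ge0}\frac{(-\zeta)^j}{j!}M^\pm_{j+\nu/2},\label{G}\\
M_a^\pm&=\frac1{\Gamma(a+1)}\int_0^\infty e^{-u}F_\pm(u)^a\,du,\qquad a>-1.\label{M}
\end{align}
Here $J_{\nu/2}$ is the Bessel function, and $G_\nu^\pm$ is entire. For BG statistics $F(u)=u$, so all $M_a=1$ and $G_\nu=e^{-\zeta}$. The exact modified propagator is thus obtained from the usual momentum-space one by the replacement $e^{-\zeta}\to G^\pm_\nu(\zeta)$.

For positive definite $Q$, the same computation gives $\pi^{\nu/2}G_\nu^\pm(k^2/4)$ as the Fourier transform of the Euclidean extremum $p_\pm(Q)$. In that case (\ref{main}) is also the continuation of this transform from $\lambda=1/\hbar$ to $\lambda=1/i\hbar$.

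For $a>0$ we have $\Gamma(a)M^\pm_a=\int_0^\infty p_\pm x^{a-1}dx$. By (\ref{tail}) this can be integrated term by term, giving the convergent series
\begin{equation}
M_a^\pm=1\pm\frac{a(a+1)}{2^{a+2}}+\frac{a(a+1)(a^2+3a-1)}{2\cdot3^{a+3}}+\dots\,.\label{Mseries}
\end{equation}
For $u>0$ we have $D>0$ and $1+vh>0$, so (\ref{F}) gives $F_+(u)>u>F_-(u)$. Hence
\begin{equation}
M_a^+>1>M_a^-\quad(a>0),\qquad M_a^+<1<M_a^-\quad(-1<a<0).\label{order}
\end{equation}

\section{Free particle propagators and wave functions}
\label{free}

For a free particle in $d$ dimensions $S_{cl}=m(r_b-r_a)^2/2T$, so $\nu=d$. Let $N_0=(m/2\pi i\hbar T)^{d/2}$. We impose the condition of \cite{CDOS} that the kernel integrate to one, which is a condition on (\ref{main}) at $k=0$. It gives
\begin{equation}
N_\pm=\frac{N_0}{M^\pm_{d/2}},\qquad\widehat{K_\pm\psi}(k)=\frac{1}{M_{d/2}^\pm}\,G_d^\pm\!\left(\frac{i\hbar k^2T}{2m}\right)\hat\psi(k).\label{freeK}
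\end{equation}
The series (\ref{series}) converges to this in $L^2$ on every state of bounded momentum.

In one dimension the normalization is
\begin{equation}
\frac{N_0}{N_\pm}=\frac2{\sqrt\pi}\int_0^\infty e^{-u}\sqrt{F_\pm(u)}\,du=1\pm\frac3{16\sqrt2}+\frac1{96\sqrt3}+\dots\,.
\end{equation}
The displayed corrections are those found in \cite{CDOS}, and the integral is their sum to all orders. A plane wave of frequency $\Omega=\hbar k^2/2m$ is propagated into
\begin{equation}
\Psi_\pm(r,T)=\frac{e^{ikr}}{M^\pm_{1/2}\sqrt{i\pi\Omega T}}\int_0^\infty e^{-u}\sin\left(2\sqrt{i\Omega T\,F_\pm(u)}\right)du.
\end{equation}
For $F(u)=u$ this reduces to $e^{i(kr-\Omega T)}$.

\section{Propagators for the harmonic oscillator}
\label{osc}

For the oscillator in one dimension we keep both end points arbitrary, whereas the expansion in \cite{CDOS} fixes $r_a=0$. For $0<\omega T<\pi$,
\begin{equation}
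S_{cl}=\frac{m\omega}4\left[(r_b-r_a)^2\cot\frac{\omega T}2-(r_b+r_a)^2\tan\frac{\omega T}2\right].\nn
\end{equation}
This form is indefinite, with $\nu=2$, and (\ref{main}) applies. Following \cite{CDOS}, we normalize with the usual prefactor $(m\omega/2\pi i\hbar\sin\omega T)^{1/2}$ divided by the free-particle constant $M^\pm_{1/2}$. Between plane waves $e^{ikr}/\sqrt{2\pi}$ the result is
\begin{equation}
\langle k_b|K_\pm|k_a\rangle=\left(\frac{\hbar}{2\pi im\omega\sin\omega T}\right)^{1/2}\frac{G_2^\pm(\zeta)}{M^\pm_{1/2}},\qquad\zeta=\frac{\hbar\left[(k_a^2+k_b^2)\cos\omega T-2k_ak_b\right]}{2im\omega\sin\omega T}.
\end{equation}
Every matrix element of (\ref{series}) between states of bounded momentum converges to that of this kernel, with an error $O(1/L)$ at order $L$.

\section{The wave equation for a general potential}
\label{wave}

Since the modified kernels do not compose, an evolution law has to be obtained by iterating short steps, in the manner of Feynman and Hibbs \cite{FH}. In \cite{CDOS} this procedure was used only to fix the normalization. In this section we carry it to the limit of infinitely many steps.

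Let $H_0=-\hbar^2\nabla^2/2m$ and let $V\in L^2_{\rm loc}(\mathbb R^d)$ be real. For the positive constants $\kappa$ and $\mu$ found below, we assume that
\begin{equation}
H=\kappa H_0+\mu V\label{H}
\end{equation}
is essentially self-adjoint on $C_c^\infty(\mathbb R^d)$. This holds for every such $V$ that is bounded below, and for the Coulomb potential in $d=3$ \cite{RS}. For a step of duration $\delta$ from $r+\eta$ to $r$ we use the action $m\eta^2/2\delta-\delta V(r)$, so that
\begin{equation}
\lambda S_{cl}=-\frac{im\eta^2}{2\hbar\delta}+w,\qquad w=\frac{i\delta V(r)}\hbar.\nn
\end{equation}

\subsection{Entropies $S_\pm$}

For real $w\ge0$ the argument of Section \ref{sum} applies with $A_n(x+w)$ in place of $A_n(x)$. It shows that the normalized step multiplies a plane wave by
\begin{equation}
\mathcal G(\zeta,w)=\frac1{M^\pm_{d/2}}\int_0^\infty p_\pm(x+w)\,\mathcal J_d(x,\zeta)\,dx,\qquad\zeta=\frac{i\delta\hbar k^2}{2m}.
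\end{equation}
By (\ref{strip}) and (\ref{Jbound}), $\mathcal G$ is holomorphic for all $\zeta$ and $|w|<w_0$. We define the step at imaginary $w$ by this unique continuation.

Write $\mathcal G=\sum g_{jl}\,\zeta^jw^l$. Then $g_{00}=1$, and $g_{10}$ is read from (\ref{G}). The coefficient $g_{01}$ follows from $p_\pm'(x)\,dx=-e^{-u}du$. We find $g_{10}=-\kappa_\pm$ and $g_{01}=-\mu_\pm$, with
\begin{equation}
\kappa_\pm=\frac{M^\pm_{d/2+1}}{M^\pm_{d/2}},\qquad\mu_\pm=\frac{M^\pm_{d/2-1}}{M^\pm_{d/2}}.\label{km}
\end{equation}

Because the step is defined on states of bounded momentum, we introduce an energy cutoff $\Lambda$. Let $\Pi$ be the spectral projector on $H_0\le\Lambda$. Let $V_\Lambda$ equal $V$ where $|V|\le\Lambda$, and zero elsewhere. The step, followed by the projection, is the operator
\begin{equation}
U=\sum_{j,l\ge0}g_{jl}\,\Pi\left(\frac{i\delta V_\Lambda}\hbar\right)^l\left(\frac{i\delta H_0}\hbar\right)^j\Pi,\label{U}
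\end{equation}
which converges in norm when $\delta\Lambda/\hbar$ is small. We claim that, \emph{if $\delta=T/n$, $\Lambda\to\infty$ and $\Lambda^2/n\to0$, then}
\begin{equation}
U^n\psi\longrightarrow e^{-iTH/\hbar}\psi\qquad\text{for every }\psi\in L^2(\mathbb R^d),\label{limit}
\end{equation}
\emph{with $H$ given by (\ref{H}) and (\ref{km}).}

Put $H_\Lambda=\Pi(\kappa H_0+\mu V_\Lambda)\Pi$. This is a bounded self-adjoint operator that commutes with $\Pi$. The terms of (\ref{U}) with $j+l\le1$ sum to $\Pi-i\delta H_\Lambda/\hbar$. Hence $\|U-e^{-i\delta H_\Lambda/\hbar}\Pi\|\le C\delta^2\Lambda^2$, and
\begin{equation}
\left\|U^n-e^{-iTH_\Lambda/\hbar}\Pi\right\|\le\left(1+C\delta^2\Lambda^2\right)^n-1\longrightarrow0.\nn
\end{equation}
For $\psi\in C_c^\infty$ we have $V_\Lambda\psi\to V\psi$ and
\begin{equation}
\|V_\Lambda(1-\Pi)\psi\|\le\Lambda\|(1-\Pi)\psi\|\le\Lambda^{-1}\|H_0^2\psi\|\longrightarrow0.\nn
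\end{equation}
Since $\Pi\to1$ strongly, it follows that $H_\Lambda\psi\to H\psi$. When self-adjoint operators converge on a common core, their unitary groups converge strongly (Theorems VIII.25 and VIII.21 of \cite{RS}). This proves (\ref{limit}).

The wave equation generated by the $S_\pm$ propagators is therefore
\begin{equation}
i\hbar\,\partial_T\psi=-\kappa_\pm\frac{\hbar^2}{2m}\nabla^2\psi+\mu_\pm V\psi.\label{schr}
\end{equation}
It is different from the BG equation: for $d=1$, (\ref{order}) gives $\mu_+<1<\mu_-$. For the one-dimensional oscillator the energy levels are
\begin{equation}
E_j^\pm=\hbar\omega\left(j+\tfrac12\right)\frac{\big(M^\pm_{3/2}M^\pm_{-1/2}\big)^{1/2}}{M^\pm_{1/2}}.
\end{equation}

\subsection{Tsallis entropy}

For $K_q$ neither a continuation nor a cutoff is needed. Let $1<q<1+2/(d+2)$ and $\theta=1/(q-1)$, so that $\theta>d/2+1$. We use the Gamma representation \cite{WWl,BC}
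\begin{equation}
\exp_q(-x)=\frac{\theta^\theta}{\Gamma(\theta)}\int_0^\infty b^{\theta-1}e^{-\theta b}e^{-bx}\,db,\qquad\re x\ge0.\nn
\end{equation}
The function $N_0e^{ibm\eta^2/2\hbar\delta}$, with $N_0$ taken at time $\delta$, is $b^{-d/2}$ times the kernel of $e^{-i\delta H_0/b\hbar}$. By Fubini's theorem on $L^1\cap L^2$, the normalized step is
\begin{equation}
U_\delta=\left\langle e^{-ib\delta V/\hbar}\,e^{-i\delta H_0/b\hbar}\right\rangle,
\end{equation}
where $b$ has the probability density proportional to $b^{\theta-d/2-1}e^{-\theta b}$.

As an average of unitary operators, $U_\delta$ is a contraction. It is strongly continuous in $\delta$, and $U_0=1$. For $\psi\in C_c^\infty$, the norm of the difference quotient inside the average is at most $(b\|V\psi\|+b^{-1}\|H_0\psi\|)/\hbar$. Dominated convergence then gives $(U_\delta\psi-\psi)/\delta\to-iH\psi/\hbar$, with
\begin{equation}
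\kappa_q=\langle b^{-1}\rangle=\frac{2}{2-(d+2)(q-1)},\qquad\mu_q=\langle b\rangle=1-\frac d2(q-1).
\end{equation}
Chernoff's theorem \cite{Chernoff} states that if such a family of contractions has derivative $-iH/\hbar$ at $\delta=0$ on a core of $H$, then $U_{T/n}^n\to e^{-iTH/\hbar}$ strongly. So (\ref{schr}) holds with the constants $\kappa_q$ and $\mu_q$. In one dimension the oscillator frequency becomes $\omega\sqrt{(3-q)/(5-3q)}$, for $1<q<5/3$.

\section{Final Remarks}
\label{final}

The series for $K_\pm$ is now known to all orders. It converges for positive energy to the function (\ref{closed}), and it diverges for every nonzero real action. Its truncations therefore do not converge to a pointwise kernel. For quadratic actions they do converge on states of bounded momentum, and the sum is given by (\ref{G}). This justifies the term-by-term Fresnel integrations used in \cite{CDOS}.

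The violation of the composition law disappears in the limit of many steps. The statistics then survives only through the two constants in (\ref{schr}), and no nonlinearity is produced. Equations such as that of \cite{NRT} thus require an ingredient beyond the iteration of these kernels.

These results have some limits. We kept the value $\gamma=-1$ chosen in \cite{CDOS}. The short step evaluates $V$ at the end point, where that work uses the midpoint. For $S_\pm$ we have not proved (\ref{limit}) without the intermediate cutoff, and for $S_q$ we have not treated $q$ outside the stated interval. The pointwise solution in Appendix \ref{app} is obtained for $S_+$ only.

\appendix

\section{Pointwise solution for $K_+$}
\label{app}

One may also solve the extremum equation separately at each value of the action, as is done numerically in the appendix of \cite{CDOS}. Let $K(s)$ be the solution of $f=0$ with $\epsilon=1$ and $x=-is$ that is continued from $K(0)=1$. We prove that it exists and is analytic for all $s>0$, with
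\begin{equation}
e^{-1}<|K|<1,\qquad0<\arg K<2.03,\qquad K(s)=e^{W_0(-e)-1}+O(1/s)\quad(s\to\infty).\label{sat}
\end{equation}
Here $W_0$ is the principal Lambert function \cite{Corless}, taken with positive imaginary part. Negative $s$ follows by conjugation.

Write $\ell=\ln K=a+ib$. Then $z=-\ell e^\ell$, $D=1+(1+\ell)e^\ell$ and $f=P+isD$, with $P=e^z-1-\ell$. A zero requires
\begin{equation}
\re P=s\,\im D,\qquad\im P=-s\,\re D.\label{ri}
\end{equation}
Let $\mathcal R$ be the region $-1<a<0$, $0<b<b_0(a)$, where $b_0(a)\in[\pi/2,\pi)$ solves $-b\cot b=1+a$. The function $b_0$ increases from $\pi/2$ to a value below $2.03$. We have $\im D=e^a[(1+a)\sin b+b\cos b]$. On the closure of $\mathcal R$ this vanishes on the bottom and top sides and is positive elsewhere. We first check that $f\ne0$ on the boundary for every $s>0$.

\emph{Bottom side.} Here $P$ is real and $D\ge1$, so (\ref{ri}) fails.

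\emph{Top side.} Here $(1+\ell)e^\ell<0$, so $z=e^a(|1+\ell|+e^{ib})$. Thus $\re z>e^a$ and $|\im z|\le1$. It follows that $\re e^z>e^{1+a}\cos1>1+a$. So $\re P>0$, while $\im D=0$.

\emph{Left side.} Here $z=(1-ib)e^{ib-1}$, with $\re z\ge1/e$ and $0\le\im z\le1/e$. Hence $\re P>1.3$ and $-\im P\le\pi/2$. Also $|D-1|\le\pi/2e<0.58$, which gives $\re D>0$ and $\im D/\re D<0.72$. But (\ref{ri}) would force this ratio to exceed $0.82$.

\emph{Right side, $0<b\le\pi/2$.} We have $e^{-ib}D=1+\cos b+i(b-\sin b)$. With $\phi=b(1+\cos b)$,
\begin{equation}
\re(e^{-ib}f)=e^{b\sin b}\cos\phi-(\cos b+b\sin b)-s(b-\sin b).\nn
\end{equation}
The function $\phi$ is concave, and equals $\pi/2$ at $b=\pi/3$ and at $b=\pi/2$. So $\cos\phi\le0$ for $b\ge\pi/3$, while $\cos\phi\le e^{-\phi^2/2}\le e^{-9b^2/8}$ for $b\le\pi/3$. The first term is therefore at most one. Since $\cos b+b\sin b>1$, the whole expression is negative.

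\emph{Right side, $b=\pi/2+\vartheta$ with $0<\vartheta<0.46$.} A zero means $e^z=(1+ib)+s(-iD)$. Both terms on the right lie in the closed first quadrant. Their arguments exceed $1$ and $\vartheta+0.51$ respectively, the latter because $\arg D=b+\arctan\frac{b-\sin b}{1+\cos b}$. But $\arg e^z=b\sin\vartheta<2.03\,\vartheta$ is positive and smaller than both numbers.

The number of zeros in $\mathcal R$ is thus independent of $s$, and we count it at large $s$. On the top side $D=1-e^a|1+\ell|$ decreases strictly and changes sign. So $D$ has exactly one zero in the closure of $\mathcal R$, namely $\ell_*=W_0(-e)-1$, and it is simple. For large $s$ the function $D+P/(is)$ has one zero at distance $O(1/s)$ from $\ell_*$, and no other in $\mathcal R$. At this zero $\im D=\re P/s>0$, so it lies inside $\mathcal R$.

There is consequently one simple zero in $\mathcal R$ for every $s>0$, and it is analytic in $s$. By (\ref{F0}), the solution starting from $K=1$ is $\ell=is-\frac34s^2+O(s^3)$, which lies in $\mathcal R$ for small $s$. The two coincide, and (\ref{sat}) follows.

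The pointwise solution never completes half an oscillation, and it tends to a nonzero constant at large action. For the free particle its integral over space diverges, so no constant $N_+$ can normalize it. It is therefore a different object from the normalized propagator (\ref{freeK}), which is the sum of the series (\ref{series}).

\end{document}
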